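# Mean-payoff pushdown games: inapproximability, uncomputable values, and the exact degree of undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Velner proved that two-player mean-payoff pushdown games are undecidable. We strengthen this in three ways. With weights in {0,1}, no algorithm approximates the value within any fixed error below the trivial 1/2. The limsup values of these games are exactly the upper limits of computable sequences of rationals. Finally, we determine the exact complexity of all four threshold problems. Forcing liminf > 0 is $\Sigma^0_2$-complete, while forcing liminf ≥ 0 is complete for the game class $\Game\Pi^0_3$, and so lies outside $\Sigma^1_1\cup\Pi^1_1$.

## 1. Introduction

A *pushdown game* has finitely many control states, each owned by Max (she) or Min (he). The available moves depend on the state and the top stack symbol. A move changes the state, pushes or pops at most one symbol, and has an integer weight. The bottom symbol $\bot$ is never pushed or popped, and every configuration has a move. Strategies may depend on the whole history.

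For a play with weights $w_1,w_2,\dots$, let $\underline{\mathrm{MP}}$ and $\overline{\mathrm{MP}}$ be the liminf and limsup of $(w_1+\dots+w_t)/t$. The value $\underline v(G)$ is the supremum of the numbers $r$ such that Max can force $\underline{\mathrm{MP}}\ge r$. The value $\overline v(G)$ is defined likewise.

### Previous results

Chatterjee and Velner [4] proved that it is undecidable whether Max can force each of the four objectives
$$\underline{\mathrm{MP}}>0,\qquad \underline{\mathrm{MP}}\ge0,\qquad \overline{\mathrm{MP}}>0,\qquad \overline{\mathrm{MP}}\ge0 .$$
This also holds if she must use finite memory or keep the stack bounded. Their reduction is from universality of weighted automata [2, 9], and gives hardness for the halting problem or its complement. A witness of length $n$ guarantees a margin of order only $1/n$, so it gives no computable gap.

Later work treats multidimensional objectives [5] and energy objectives [1, 13]. To our knowledge, neither the approximability of the value nor the degree of any of the four problems was known. Related models go both ways: approximate comparison of distance automata is decidable [6], while weighted timed games are inapproximable [8].

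### New results

**Theorem 1.** Fix a rational $\varepsilon\in(0,1/2)$. From a Turing machine one can compute a pushdown game with weights in $\{0,1\}$ such that:

- if the machine halts, Max can force $\underline{\mathrm{MP}}\ge1-\varepsilon$ with finite memory and a bounded stack;
- otherwise, Min can force $\overline{\mathrm{MP}}\le\varepsilon$.

Moreover, any function approximating $\underline v$ or $\overline v$ on $\{0,1\}$-weighted games within a fixed error $\eta<1/2$ computes $\emptyset''$. Conversely, $\emptyset''$ computes both values to any precision.

The constant answer $1/2$ has error at most $1/2$, so the bound is optimal. Replacing weight $0$ by $-1$ recovers every variant of the undecidability theorem of [4] at once.

**Theorem 2.** A real number equals $\overline v(G)$ for some pushdown game $G$ if and only if it is the limsup of a computable sequence of rationals. The same holds for $\underline v$ and liminf. In particular, a single game can have an uncomputable value.

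A set $Y\subseteq\mathbb N$ is in $\Game\Pi^0_3$ if there is a $\Pi^0_3$ predicate $\Psi(n,x)$ such that $n\in Y$ exactly when the first player can force $\Psi(n,x)$ in the game where two players alternately choose the bits of $x$. The class $\Game\Sigma^0_3$ is defined likewise and, by determinacy, consists of the complements. See [16] for background. Both classes contain $\Sigma^1_1\cup\Pi^1_1$, since either player can be required to spell out, in unary, an infinite branch of a computable tree.

**Theorem 3.** Deciding whether Max can force an objective has the following complexity under many-one reductions, even for weights in $\{-1,0,1\}$.

| Objective | Complexity |
|---|---|
| $\underline{\mathrm{MP}}>0$ | $\Sigma^0_2$-complete |
| $\overline{\mathrm{MP}}\ge0$ | $\Pi^0_2$-complete |
| $\underline{\mathrm{MP}}\ge0$ | $\Game\Pi^0_3$-complete |
| $\overline{\mathrm{MP}}>0$ | $\Game\Sigma^0_3$-complete |

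### Method and credits

Section 2 proves the upper bounds. It uses stack summaries in the style of Walukiewicz [15] and Serre [14], with an iteration like that used for finitary conditions in [3]. Section 3 encodes computations by inequalities that tolerate constant-factor errors. Section 4 turns one violated inequality into a loss proportional to the length of the play, using the gambler's doubling strategy. This is a deterministic analogue of the races between unlikely events used by Freivalds [7] and by Madani, Hanks and Condon [10]. Sections 5 and 6 deduce the theorems.

We use Borel determinacy [11], the fact that counter machines compute all computable functions [12], and the $\Pi^0_2$-completeness of infiniteness for computably enumerable (c.e.) sets.

The *dual* $G^*$ of $G$ swaps the players and negates the weights. By determinacy, $\overline v(G)=-\underline v(G^*)$. Under this map, rows 1 and 2 of the table are complementary problems, as are rows 3 and 4.

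## 2. Upper bounds

The condition $\underline{\mathrm{MP}}\ge0$ is $\Pi^0_3$, and moves can be encoded by bits. This gives the upper bounds in rows 3 and 4. Rows 1 and 2 follow from the next proposition.

**Proposition 4.** For rational $r$, Max can force $\underline{\mathrm{MP}}>r$ if and only if $\underline v(G)>r$. This property of $(G,r)$ is $\Sigma^0_2$.

*Proof.* Fix a rational $\lambda$ and subtract it from every weight. Call an infinite play *good* if its partial sums are bounded below. Let $Q$ be the state set and $\Gamma$ the stack alphabet. Write stacks with the top on the left. We also allow stacks without $\bot$, and stop a play if the stack empties.

For $S\subseteq Q\times\Gamma\times2^Q$ and $R\subseteq Q$, define
$$S^*(\epsilon,R)=R,\qquad S^*(\gamma\sigma,R)=\{q:(q,\gamma,S^*(\sigma,R))\in S\}.$$
Let $X(S,R)=\{(q,\sigma):q\in S^*(\sigma,R)\}$. This set of configurations is decidable.

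A configuration is *$k$-safe for $X$* if Max has a strategy from it under which every play prefix that entirely avoids $X$ has weight at least $-k$ and ends with a nonempty stack. For decidable $X$ this is a $\Pi^0_1$ property, by König's lemma. *Safe* means $k$-safe for some $k\in\mathbb N$. Put
$$\Phi(S)=\{(q,\gamma,R):(q,\gamma)\text{ is safe for }X(S,R)\}.$$
Members of $X$ are safe for $X$, so $S\subseteq\Phi(S)$.

Call $S$ *derivable* if there is a finite sequence $\emptyset=S_0,\dots,S_n=S$ with $S_{i+1}\subseteq\Phi(S_i)$. Derivability is $\Sigma^0_2$. There are finitely many triples, so iterating $\Phi$ from $\emptyset$ reaches a derivable fixed point $S_\lambda$.

*Claim 1. If $S$ is derivable, then from $X(S,R)$ Max can force a play that is good or stops in a state of $R$.*

If the claim holds for $S_i$, it holds for the one-symbol configurations of $X(S_{i+1},R)$: Max plays her safe strategy unless and until $X(S_i,R)$ is reached. For longer stacks she plays the strategy for the top symbol, then, if that symbol is popped, the strategy for the next one, and so on. She switches finitely often, and goodness does not depend on a finite prefix. The claim is trivial for $S_0$, so it follows by induction.

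*Claim 2. Every configuration that is safe for $X=X(S_\lambda,\emptyset)$ lies in $X$.*

Use induction on the stack height. The case of the empty stack is immediate. Suppose $(q,\gamma\sigma)$ is safe, and put $R=S_\lambda^*(\sigma,\emptyset)$. Then $(p,\tau\sigma)\in X$ if and only if $(p,\tau)\in X(S_\lambda,R)$.

Under the safe strategy, no prefix avoiding $X$ reaches a configuration $(p,\sigma)$. Such a configuration would be safe, and so in $X$ by induction. The same strategy therefore shows $(q,\gamma,R)\in\Phi(S_\lambda)=S_\lambda$. Hence $(q,\gamma\sigma)\in X$.

Now consider the following $\Sigma^0_2$ statement: for some rational $\lambda>r$ and some $S$ derivable for $\lambda$, the initial configuration lies in $X(S,\emptyset)$. If it holds, Claim 1 shows that Max can force $\underline{\mathrm{MP}}\ge\lambda>r$.

Suppose it fails, and put $\lambda_n=r+1/n$. Infinitely many of the sets $S_{\lambda_n}$ equal one set $S$. The initial configuration lies outside $X=X(S,\emptyset)$. Min treats these indices $n$ in turn. By Claim 2, from outside $X$ he can force a continuation that stays outside $X$ and has arbitrarily low total weight for $w-\lambda_n$. So he can bring the average of the whole history below $\lambda_n$. This forces $\underline{\mathrm{MP}}\le r$. ∎

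## 3. Certificates that tolerate constant-factor errors

A *counter machine* with $d$ counters has transitions $(q,u,Z,q')$, where $u\in\{-1,0,1\}^d$ and $Z\subseteq\{1,\dots,d\}$. A *path* is a sequence of consecutive transitions from the initial state to a final state. Start with all counters zero and add the vectors $u$ along the path. The path is a *run* if the counters stay nonnegative and, after each transition, the counters in its set $Z$ are zero.

Fix an integer $C\ge2$. Give each counter $i$ two *registers* $i^+$ and $i^-$. A *certificate* for a path $e_1\cdots e_T$ is a word
$$c=\mathsf L_0\,e_1\,\mathsf L_1\cdots e_T\,\mathsf L_T .$$
Each layer $\mathsf L_t$ lists one rooted tree per register, in bracket notation. All leaves of a tree have the same depth.

- In $\mathsf L_0$, each tree has depth 1 and $C^{20}$ leaves.
- For $t\ge1$, the tree of $i^\pm$ has depth 3 if $e_t$ adds $\pm1$ to counter $i$, and depth 2 otherwise.

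The depths are bounded, so the certificates form a regular language.

Let $s_t(\rho)$ be the number of leaves of the tree of register $\rho$ in layer $t$. The *comparisons* of $c$ are the following pairs $(x,y)$ of positive integers.

- **(C1)** The pair $(\deg\nu,\,s_{t-1}(\rho))$ and its reverse, for each internal node $\nu$ of the tree of $\rho$ in a layer $t\ge1$. Here $\deg\nu$ counts children.
- **(C2)** The pair $(s_t(i^-),s_t(i^+))$ for $t\ge1$, and also its reverse if $e_t$ tests counter $i$ for zero.
- **(C3)** The pair $(|c|,|c|)$. Its use appears in Proposition 8.

Call $c$ *plausible* if $x\le Cy$ for all its comparisons. The *honest* certificate of a run has $\deg\nu=s_{t-1}(\rho)$ throughout.

Let $k_t(\rho)$ count the depth-3 trees of $\rho$ in layers $1,\dots,t$, and put $h_t(\rho)=2^t(3/2)^{k_t(\rho)}$. After step $t$, counter $i$ has value $k_t(i^+)-k_t(i^-)$.

**Lemma 5.** An honest certificate has $x\le y$ in every comparison. A plausible certificate satisfies
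$$C^{18h_t(\rho)}\le s_t(\rho)\le C^{22h_t(\rho)},$$
and its path is a run. In particular, each run has finitely many plausible certificates.

*Proof.* In an honest certificate $s_t=C^{20h_t}$, which gives the first statement.

Let $c$ be plausible. If a tree in layer $t$ has depth $a$, then (C1) gives $|\log_Cs_t-a\log_Cs_{t-1}|\le a$. Since $h_t=ah_{t-1}$,
$$\left|\frac{\log_Cs_t}{h_t}-\frac{\log_Cs_{t-1}}{h_{t-1}}\right|\le\frac1{h_{t-1}}\le2^{1-t}.$$
These errors sum to at most 2, which proves the bounds.

If $s_t(\rho)\le Cs_t(\rho')$, then $18h_t(\rho)\le1+22h_t(\rho')\le23h_t(\rho')$. As $23/18<3/2$, this forces $k_t(\rho)\le k_t(\rho')$. So (C2) guarantees nonnegative counters and correct zero tests. ∎

## 4. The betting gadget

Fix a rational $\delta\in(0,1/2)$ and put
$$M=\lceil3/\delta\rceil,\qquad D=M^4,\qquad\theta=1+\delta/M .$$
Choose positive integers $K,K_1,K_2$ with
$$\theta^K\ge4D,\qquad2^{K_1}\ge24KM\,4^K,\qquad\theta^{K_2}\ge2^{K_1+2}.$$
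Use certificates with $C=K^2$. Put $H=5MK_2$ and, for a certificate $c$,
$$N_c=2^{K_1|c|},\qquad U_c=(2H|c|+M)\,4^{K_2|c|}/\delta .$$

All weights in this section are 0 or 1. For real $\lambda\in[\delta,1-\delta]$, write $\mu=1-\lambda$. The *balance* of a sequence of moves is the sum of $w-\lambda$ over its moves. The parameter $\lambda$ occurs only in the analysis, not in the game.

### 4.1 Bets

Each player holds a *ticket*, which is live or dead. In a *bet* on her live ticket, Max repeatedly chooses between two options.

- **Raise.** She pushes a chip, and Min answers "allow" or "call". Both moves have weight 0. After "allow", she chooses again. After "call", the chips are popped with one weight-0 move each. The bet then ends and her ticket stays live.
- **Cash.** The chips, possibly none, are popped with $M$ weight-1 moves each. The bet ends and her ticket dies.

Min's bets are the same with the players and the weights 0 and 1 exchanged. Bets on a dead ticket are skipped. Any bet also uses at most two bookkeeping moves, always of weight 0.

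The holder's *profit* is the total balance of the non-bookkeeping moves of that player's bets, negated for Min. A cashed chip earns some amount $g$, and a called chip loses some amount $\ell$. For Max, $g=M\mu-2\lambda$ and $\ell=3\lambda$. For Min, exchange $\lambda$ and $\mu$. In both cases $1\le g\le M$.

The *growth rate* $1+\ell/g$ equals
$$\alpha(\lambda)=1+\frac{3\lambda}{M(1-\lambda)-2\lambda}\ \text{ for Max},\qquad\beta(\lambda)=\alpha(1-\lambda)\ \text{ for Min}.$$
Both lie in $[\theta,4]$. The function $\alpha$ is strictly increasing and $\beta$ is strictly decreasing.

**Lemma 6.** Consider $k$ bets on a ticket with growth rate $\kappa$, and let $p>0$.

- *Defence with limit $p$.* The opponent can ensure that the profit never exceeds $p$, and is at most $-p(\kappa^k-1)$ if the ticket survives all $k$ bets.
- *Attack with target $p$.* The holder can ensure that the profit is never below $-(p+M)\kappa^k$, and is at least $p$ if the ticket is cashed.

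Each strategy bounds the number of moves.

*Proof.* Let $L$ be the holder's loss before a bet, and $L'$ the loss after it if it is called.

The defender allows chip number $b$ exactly when $gb-L\le p$. So the profit never exceeds $p$. A call has $b>(p+L)/g$, and hence $p+L'=p+L+\ell b>\kappa(p+L)$.

The attacker raises until $b=\lceil(p+L)/g\rceil$ chips have been allowed, and then cashes, with profit at least $p$. During this bet the total loss is at most $L+\ell b$, and $(L+\ell b)+p+g\le\kappa(L+p+g)$.

Both statements follow by induction on $k$. ∎

### 4.2 Tests and phases

A *test* on a certificate has a *kind*, taken from a finite set, and assigns a pair $(m_j,n_j)$ to the $j$th letter. Entries not specified below are 0. Write $m=\sum m_j$ and $n=\sum n_j$.

- Each comparison $(x,y)$ gives a *comparison test*. Put $m_j=1$ on one letter for each object counted by $x$, and $n_j=K$ on one letter for each object counted by $y$. Tree nodes are represented by their opening brackets. Thus $(m,n)=(x,Ky)$. The kind specifies which of (C1)–(C3) is used, the register or counter, and the direction.
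- If the machine has two distinguished transitions, there is a *rate test*. It puts $m_j=1$ on each occurrence of the first and $n_j=1$ on each occurrence of the second.
- The *size test* puts $(0,K_2)$ on every letter.

For each kind, a finite automaton recognizes the correctly annotated certificates. On an honest certificate, the kind and the position of the first nonzero pair determine $(m,n)$, because all internal nodes of a tree have the same degree.

A *phase with stake $N\ge1$* begins with $N$ weight-0 moves that push $N$ stake symbols. It continues in *rounds*, as follows.

1. Max pushes a certificate in reverse order. The finite control lets her stop only when she has written a certificate.
2. Min announces a kind. Both tickets become live, except that Max's ticket is dead in a size test.
3. Min pops the letters, choosing $(m_j,n_j)\in\{0,1\}\times\{0,1,K,K_2\}$ for each. After each letter, $m_j$ bets of Max and $n_j$ bets of Min are played. In a size test, each letter also triggers $H$ *bonus* moves of weight 1.
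4. If Min's annotation is not a test of the announced kind, the play enters a sink with a weight-1 loop. Otherwise there are three outcomes.
   - If both tickets are dead, a new round starts on the same stake.
   - If Max's ticket is live, each stake symbol is popped with $M$ weight-1 moves, and the phase ends.
   - If only Min's ticket is live, each stake symbol is popped with one weight-0 move, and the phase ends.

All other moves, including those that push and pop letters, are bookkeeping moves of weight 0. A round has $E\le2|c|+2(m+n)+6$ of them, counting those that open and close the phase. So $E\le10K_2|c|$ in a size test, and $E\le12K|c|$ in any other test.

In the next two propositions, ignore the condition on the rate test if the machine has none.

**Proposition 7.** Let $c$ be the honest certificate of a run, and let $N_c\le N\le4N_c$. Suppose its rate test satisfies $\beta^n\ge D\alpha^m$. Then Max has a strategy in the phase with stake $N$ under which the balance is uniformly bounded below, and is nonnegative if the phase ends. The strategy has finite memory and keeps the stack bounded.

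*Proof.* Max writes $c$ in every round. She knows $(m,n)$ before the first bet and sets $p=4N/\beta^n$. She defends against Min's ticket with limit $p$ and attacks on her own with target $2p$. If no test matches the kind and first nonzero position chosen by Min, she uses $p=1$.

By Lemma 6, rounds have bounded length until the sink is reached. It therefore suffices to show that every non-final round has nonnegative balance, and that so does the final round together with the pushing of the stake.

*Comparison and rate tests.* These all satisfy $\beta^n\ge D\alpha^m$. For a comparison, this is because $\beta^{Ky}\ge(4D)^y\ge D\alpha^x$ when $x\le y$. Since $n\le K|c|$, the choice of $K_1$ gives $p\ge12KM|c|\ge\max(E,M)$. Also $p(\beta^n-1)\ge2N$.

- If both tickets die, the balance is at least $2p-p-E\ge0$.
- If only Min's ticket survives, the balance including the stake is at least $2p+2N-E-2\lambda N\ge0$.
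- If Max's ticket survives, the balance including the stake is at least
$$N(M\mu-\lambda)-(2p+M)\alpha^m-p-E\ \ge\ 2N-5p\alpha^m\ \ge\ 2N-20N/D\ \ge\ 0.$$

*The size test.* Here $\beta^n\ge4N_c\ge N$, so $p\le4$. The bonus contributes at least $15K_2|c|\ge p+E$. This suffices if Min cashes. If his ticket survives, he has lost at least $2N$, which pays for pushing and popping the stake.

After the stake is pushed, Max needs to remember only the current round. ∎

Call a certificate $c$ *credible for $(\lambda,N)$* if it is plausible, its rate test satisfies $\alpha^m<D\beta^n$, and
$$\theta^{|c|}/D<N<U_c .$$

**Proposition 8.** If no certificate is credible for $(\lambda,N)$, then Min can keep the balance at most 0 throughout the phase with stake $N$.

*Proof.* After the stake is pushed, the balance is $-\lambda N\le-\delta N$. We show that in each round Min can ensure three things.

1. Until the stake is popped, the round's balance stays at most $\delta N$.
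2. If both tickets die, the round's balance is at most 0.
3. If Max's ticket survives, the round's balance just before the stake is popped is at most $\delta N-MN$.

These imply the proposition. Pushing letters forever only lowers the balance, so suppose Max writes a certificate $c$.

If $N\ge U_c$, Min chooses the size test and attacks with target $H|c|$. The balance stays at most $H|c|+(H|c|+M)4^{K_2|c|}\le\delta N$. If he cashes, he cancels the bonus. Max's ticket is dead, so all three statements hold.

Otherwise some comparison or rate test satisfies
$$\alpha^m\ge D\min(\beta^n,N).$$
Indeed, a comparison with $x>Cy$ has $\alpha^x\ge\theta^{K^2y}\ge D\beta^{Ky}$. If $N\le\theta^{|c|}/D$, the test (C3) works. In the remaining case the rate test works.

Min chooses this test and defends with limit $p=2MN/\alpha^m$. If Max's ticket survives, she has lost at least $p(\alpha^m-1)\ge MN$.

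If $p\le\delta$, Min cashes his first bet, if any, with no chips. A single bookkeeping move offsets Max's profit, and statements 1–3 follow.

If $p>\delta$, then $\alpha^m<DN$, since $2M/D\le\delta$. Hence $\alpha^m\ge D\beta^n$. Min attacks with target $p$, which gives statement 2. Statements 1 and 3 follow from
$$p+(p+M)\beta^n\le\Bigl(2+\frac M\delta\Bigr)p\beta^n\le\Bigl(2+\frac M\delta\Bigr)\frac{2MN}{M^4}\le\delta N,$$
where we used $1/\delta\le M/3$ and $M\ge6$. ∎

## 5. Prescribing the value

**Proposition 9.** Let $\varepsilon\in(0,1/2)$ be rational, and let $(r_i)_{i\ge1}$ be a computable sequence of rationals in $[\varepsilon,1-\varepsilon]$. From these data one can compute games $G_1,G_2$ with weights in $\{0,1\}$ such that
$$\underline v(G_1)=\overline v(G_1)=\sup_ir_i,\qquad\overline v(G_2)=\limsup_ir_i .$$
In $G_1$, Min can force $\overline{\mathrm{MP}}\le\sup r_i$. For each $\lambda<\sup r_i$, Max can force $\underline{\mathrm{MP}}\ge\lambda$ in $G_1$ with finite memory and a bounded stack.

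*Proof.* Put $\delta=\varepsilon/2$ and $\lambda_i=r_i-\delta/i$. There are positive integers $a_i,b_i$ with
$$\alpha(r_i)^{a_i}\ge D\beta(r_i)^{b_i},\qquad\beta(\lambda_i)^{b_i}\ge D\alpha(\lambda_i)^{a_i}.$$
To see this, note that $\log\beta/\log\alpha$ is strictly decreasing. Choose $a_i/b_i$ strictly between its values at $r_i$ and $\lambda_i$, and multiply both integers by a large factor. Such integers can be found by search.

Take a counter machine that guesses $i$, computes $a_i$ and $b_i$ deterministically, and then uses its two distinguished transitions $a_i$ and $b_i$ times respectively. It has exactly one run for each $i$. Let $c_i$ be the honest certificate of that run.

Proposition 7 applies to $c_i$ at $\lambda=\lambda_i$. By monotonicity of $\alpha$ and $\beta$, no certificate of run $i$ is credible when $\lambda\ge r_i$. By Lemma 5, every credible certificate belongs to some run.

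**The game $G_1$.** First replace $(r_i)$ by its running maxima, so that $\lambda_i\to\sup r_i$. The game repeats phases forever, and Max chooses each stake by deciding when to stop pushing. If she never stops, the mean payoff is 0.

By Proposition 7 with $N=N_{c_i}$, Max can force $\underline{\mathrm{MP}}\ge\lambda_i$ for any chosen $i$. At $\lambda=\sup r_i$ no certificate is credible. So Min can keep the balance nonpositive by Proposition 8.

**The game $G_2$.** Use the original sequence, and add two options for Min.

- Just after the stake is pushed, he may *concede*. Each stake symbol is then popped with $M$ weight-1 moves, and the phase ends.
- After each phase, he may push any number of chips with weight-1 moves. Each is then popped with $M$ weight-0 moves.

Let $\lambda<\limsup r_i$. Infinitely many $i$ have $\lambda_i\ge\lambda$. In a phase starting at time $t$, Max chooses such an $i$ with $N_{c_i}\ge t^2$ and follows Proposition 7. If the phase ends, by concession or otherwise, its average is at least $\lambda$. The average of the whole history is then at least $\lambda-1/(t+1)$. If some phase never ends, or Min pushes chips forever, then $\underline{\mathrm{MP}}\ge\lambda$. So Max forces $\overline{\mathrm{MP}}\ge\lambda$.

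Now let $\limsup r_i<\lambda\le1-\delta$. Only finitely many $i$ have $r_i>\lambda$, and their runs have finitely many plausible certificates. So there is $N^*$ such that no certificate is credible when $N\ge N^*$. Min follows Proposition 8 for these stakes and concedes smaller ones. The balance of a phase then never exceeds $MN^*$.

After each phase he pushes $MN^*$ chips. Pushing and popping one chip changes the balance by $\mu-M\lambda\le-1$. The total balance therefore never exceeds $2MN^*$, and $\overline{\mathrm{MP}}\le\lambda$. ∎

**Proof of Theorem 1.** Let $r_i=1-\varepsilon/2$ if the Turing machine halts within $i$ steps, and $r_i=\varepsilon$ otherwise. The game $G_1$, built with parameter $\varepsilon/2$, has the required properties.

Next, given a c.e. set $W$, let $r_i=1-\varepsilon$ if a new element enters $W$ at stage $i$, and $r_i=\varepsilon$ otherwise. Then $\overline v(G_2)$ is $1-\varepsilon$ if $W$ is infinite, and $\varepsilon$ if it is finite. For $\varepsilon<1/2-\eta$, an approximation within $\eta$ distinguishes these cases, and so computes $\emptyset''$. For $\underline v$, take the dual game and add 1 to all weights. The converse follows from Proposition 4. ∎

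Replacing weight 0 by $-1$ in this last game $G_2$ proves hardness in row 2 of Theorem 3. Row 1 follows by duality.

**Proof of Theorem 2.** Let $x$ be the limsup of a computable sequence of rationals, and choose an integer $a$ with $a<x<a+2$. Apply $r\mapsto(r-a)/2$ to the sequence, and truncate it to an interval $[\varepsilon,1-\varepsilon]$ containing $(x-a)/2$. In the resulting game $G_2$, replace the weights $0,1$ by $a,a+2$. Its value $\overline v$ is $x$.

The converse is a standard argument about arithmetical reals [17]. Let $x=\overline v(G)$, and enumerate the rationals as $q_1,q_2,\dots$. By Proposition 4 and duality, there are uniformly c.e. sets $W_j$ such that $W_j$ is infinite exactly when $q_j\le x$. Enumerate without repetition the pairs $(k,n)$ satisfying
$$|W_j|\ge k+n\quad\text{for all }j\le k+n\text{ with }q_j\le q_k ,$$
and output $q_k$ for each pair. Every rational $q_k\le x$ is output infinitely often. If $q_j>x$, only finitely many outputs are at least $q_j$. So the limsup of the outputs is $x$. The statement for $\underline v$ is dual. ∎

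## 6. The objective $\underline{\mathrm{MP}}\ge0$

It remains to prove $\Game\Pi^0_3$-hardness in row 3. Max will write an infinite counter computation on the stack, representing counter values by the lengths of repeated blocks. Min can erase a faulty block, at a cost to Max proportional to the time spent. Max also pays one unit per block of counter 1, so she needs that counter to tend to infinity.

### 6.1 Checking a length

A *check* is a subgame that starts with a designated top portion of the stack, whose lower end the control can recognize. If the check ends, it has popped exactly that portion. Its *duration* is its number of moves.

Max *controls* a check if she can keep weight minus duration uniformly bounded below, and make it nonnegative if the check ends. Min controls a check if Max controls its dual.

**Lemma 10.** There are powers of two $N_0<N_1<\cdots$ and disjoint finite intervals $B_0<B_1<\cdots$, with $A_v:=[N_v,4N_v]\subseteq B_v$, such that the following holds. For every ultimately periodic $P\subseteq\mathbb N$ there is a check $\mathsf{Len}_P$ with weights $\pm2$. On a portion of length $N\ge1$:

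- Max controls it if $N\in A_v$ for some $v\in P$;
- Min controls it if $N\notin B_v$ for all $v\in P$.

*Proof.* Take $\delta=1/4$. Consider machines with one counter that is never changed or tested, and with no rate test. By Lemma 5, a plausible certificate with $T$ transitions has $\log|c|=\Theta(2^T)$. For large $T$, each of the conditions $\theta^{|c|}/D<N<U_c$ and $N_c\le N\le4N_c$ implies $\log N=\Theta(|c|)$. So there are constants $T_0,k_0$, independent of the machine, such that for $T\ge T_0$ each condition implies
$$|\log_2\log_2\log_2N-T|\le k_0 .$$

Fix an integer $k>\max(T_0,2k_0)$. Let $B_v$ be the interval defined by this inequality for $T=k(v+1)$. Let $N_v=N_c$ for an honest certificate with $k(v+1)$ transitions; its length depends only on $v$. Given $P$, choose a machine whose runs have exactly the lengths $k(v+1)$ with $v\in P$. A finite automaton suffices.

Play one phase, using the designated portion as the stake. Omit the $N$ moves that push the stake, and instead add one weight-0 move whenever a stake symbol is popped. This leaves final balances unchanged and changes intermediate balances by at most $N$.

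Finally, replace each weight $w$ by $w'=4w-2$. Then $w'-1=4(w-3/4)$ and $w'+1=4(w-1/4)$. Apply Proposition 7 at $\lambda=3/4$ and Proposition 8 at $\lambda=1/4$. ∎

### 6.2 A counter game

Let $Y\in\Game\Pi^0_3$ be defined by $\Psi$. We can write $\Psi(n,x)$ as: for every $k$, only finitely many $s$ satisfy $R(n,k,x_1\cdots x_s)$, with $R$ decidable. Let $f(n,x_1\cdots x_s)$ be the least $k<s$ satisfying $R$, or $s$ if there is none. Then $\Psi(n,x)$ holds if and only if $f(n,x_1\cdots x_s)\to\infty$.

Given $n$, build a program with counters $1,\dots,d$, each of whose steps changes every counter by at most 1.

- It first clears counters $2,\dots,d$.
- Then, for $s=1,2,\dots$, Max ($s$ odd) or Min ($s$ even) chooses a bit $x_s$. The program computes $f(n,x_1\cdots x_s)$ using counters $3,\dots,d$, and moves counter 2 monotonically to this number.
- Every change to counter 2, including during clearing, is also applied to counter 1.
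- Min may replace any step by a *restart*, which increments counter 1 and returns to the beginning of the program.

The program has two properties.

**(a)** If $n\in Y$, then from zero counters Max can force counter 1 to tend to infinity. Indeed, counter 1 equals counter 2 plus the number of restarts. After each restart she begins her winning bit strategy afresh.

**(b)** If $n\notin Y$, Min has a winning bit strategy by determinacy. Suppose he follows it from the beginning of the program, with arbitrary counter values, and never restarts. Then counter 1 does not tend to infinity, since it differs from counter 2 by a constant.

### 6.3 The pushdown game

Outside checks, the stack consists of *cells*. A cell carries a set of flags from $\{0,\dots,d\}$, and a cell with flag 0 carries all flags. Reading upward, flag $i$ cuts the stack into *$i$-blocks*, each ending in a cell with flag $i$. The top block may be incomplete.

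The 0-blocks are called *segments* and are numbered $1,2,\dots$ from the bottom. Segment $j$ represents step $j$ of the program. Its last $i$-block is meant to have length $N_v$, where $v$ is the value of counter $i$ after that step.

Steps 1 and 2 are dummy steps with all counters zero. The game begins by pushing segments of lengths $N_0$ and $4N_0$, with weight $-1$ per cell. All their $i$-blocks, for $i\ge1$, have length $N_0$.

Play then proceeds in *periods* $J=3,4,\dots$. Period $J$ begins with the players determining step $J$. The finite control stores the program state and the *colour* of each counter after steps $J-2$, $J-1$ and $J$. A colour consists of a residue modulo 3, which the control updates, and a bit saying whether the counter is zero, which Max declares. The program's zero tests use these bits.

The period continues with the following loop.

1. Max pushes a cell. The weight is $-1$ if the cell has flag 1 or lies in a segment below $J$. Otherwise it is 0.
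2. If the cell lies in segment $J-1$ or $J$, Min may start an applicable check from the table below. If that check ends, return to 1.
3. If no check was started and the cell completes segment $J$, the period ends. Otherwise return to 1.

Suppose the new cell lies in segment $j$. Let $x$ and $y$ be the lengths of the top $i$-block and of the $i$-block below it. Min chooses $i\ge1$ in checks 1–4, and $i=0$ in check 5. Call $u\in\mathbb N$ *forbidden* if its residue modulo 3 differs from the residues of counter $i$ after both steps $j-1$ and $j$.

| | Applicable | Violation | Check |
|---|---|---|---|
| 1 | always | $x\ge4y$ | Pop both blocks, with weight $-4$ per upper cell and $11$ per lower cell |
| 2 | top block complete | $y\ge4x$ | The same, with weights $11$ and $-4$ |
| 3 | top block complete | $x\in A_u$ for a forbidden $u$ | Dual of $\mathsf{Len}_P$ on the top block, with $P$ the forbidden set |
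| 4 | segment complete | $x\notin B_u$ for every $u$ having counter $i$'s colour after step $j$ | $\mathsf{Len}_P$ on the top block, with $P$ that colour class |
| 5 | segment complete | $x\le2y$ | Pop both segments, with weight $4$ per upper cell and $-11$ per lower cell |

Min controls each check when its violation holds. Max controls checks 1, 2 and 5 when $x\le2y$, $y\le2x$ and $x\ge4y$ respectively. For example, in check 1, weight plus duration is $12y-3x$, and weight minus duration is $10y-5x$.

A check pops cells only from segments $j-1$ and $j$. So segments up to $J-3$ are permanent from period $J$ on, and the control can track which segment is being written. All remaining moves have weight 0. There is a constant $b$ such that at most $b$ moves occur outside checks per cell pushed.

We show that Max can force $\underline{\mathrm{MP}}\ge0$ if and only if $n\in Y$.

### 6.4 If $n\in Y$, Max wins

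Max follows (a), declares zeros truthfully, and uses a fixed controlling strategy in each check. Up to period $J$, the counters are at most $J$. There are finitely many instances of checks 1–4 with block lengths at most $N_J$. Choose $\Delta_J\ge0$ so that the weight stays at least $-\Delta_J$ in all of those that she controls.

Put $\ell_1=N_0$ and $\ell_2=4N_0$. For $j\ge3$, choose powers of two
$$\ell_j\ge\max(4\ell_{j-1},\,2N_j,\,j\Delta_{j+1}).$$
Max gives segment $j$ length $\ell_j$. Suppose step $j$ changes counter $i$ from $v$ to $v'$. She chooses the $i$-blocks as follows.

- If $v'=v$, they all have length $N_v$.
- If $v'=v+1$, they have lengths $N_v,N_v,2N_v,4N_v,\dots,N_{v'}/2$, which sum to $N_{v'}$, followed by blocks of length $N_{v'}$.
- If $v'=v-1$, she reverses the pattern for going from $v'$ to $v$.

She rewrites popped cells exactly as before.

Max controls every check. Adjacent complete $i$-blocks, for $i\ge1$, differ in length by a factor of at most 2. Lengths between $N_v$ and $N_{v'}$ meet no $B_u$ other than $B_v$ and $B_{v'}$. The last block has length $N_{v'}$, and segments grow by a factor of at least 4.

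A finished check therefore earns at least 1 per popped cell, which pays for rewriting it. So at time $t$ in period $J$, the total weight is at least
$$-\ell_1-\ell_2-F(t)-\Delta_J ,$$
where $F(t)$ counts the distinct stack positions given flag 1 so far. Check 5 needs no allowance, because its running weight is never negative.

If there are finitely many periods, this bound is uniformly bounded below. Otherwise counter 1 tends to infinity, and so do the lengths of the 1-blocks. Hence $F(t)=o(t)$. Also $t\ge\ell_{J-1}\ge(J-1)\Delta_J$ for $J\ge4$, so $\Delta_J=o(t)$. In both cases $\underline{\mathrm{MP}}\ge0$.

### 6.5 If $n\notin Y$, Min wins

Min starts a check exactly when he is allowed to and a violation holds. He chooses a violated check and controls it. Call period $J$ *bad* if a cell of segment $J-2$ is popped during it. Min restarts the program immediately after each bad period, and at no other time. He chooses bits as in (b), beginning afresh after each restart.

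If a check never ends, the mean payoff is at most $-1$. So assume that all checks end.

At a moment outside checks, let $h$ be the stack height. Let $\Lambda$ be the total duration of past checks plus the number of current cells that were pushed with weight $-1$. Then $\Lambda\ge1$ after the first push, and the total weight is at most $-\Lambda$. At most $\Lambda$ cells have been popped, so the elapsed time is at most $b(h+\Lambda)+\Lambda$. To prove $\underline{\mathrm{MP}}<0$, it therefore suffices to show that
$$h=O(\Lambda)\quad\text{along some infinite sequence of moments.}\tag{$*$}$$

Call a segment, complete or not, *clean* if none of its cells caused a violation when it was pushed. The two initial segments count as clean. Min's strategy ensures the following.

- At the start of period $J$, segments $J-2$ and $J-1$ are clean.
- Before each push in period $J$, the existing parts of segments $J-1$ and $J$ are clean.
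- The permanent version of segment $j$ is clean unless period $j+2$ is bad.

**Claim.** Suppose the last $i$-block of segment $j-1$ has length in $B_v$, where $v$ has the recorded residue. Suppose step $j$ changes $v$ to $v'$, and segment $j$ is clean. Then the $i$-blocks of segment $j$ are shorter than $4N_{v+2}$. If segment $j$ is complete, then $v'\ge0$, its last $i$-block has length in $B_{v'}$, and the declared zero bit is correct.

*Proof.* Put $u_+=\max(v,v')+1$ and $u_-=\min(v,v')-1$. Both have forbidden residues. By checks 1 and 2, adjacent complete blocks differ in length by a factor less than 4, so their lengths cannot jump over any $A_u$. By check 3 they therefore stay below $A_{u_+}$, and above $A_{u_-}$ if $u_-\ge0$. Check 1 then bounds an incomplete block.

By check 4, the last block of a complete segment has length in some $B_u$, where $u$ has the recorded colour. Thus $u_-\le u\le u_+$ and $u\equiv v'\pmod 3$, which forces $u=v'$. ∎

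We now prove $(*)$ in three cases.

**Case 1: some period $J$ lasts forever.** Each cell below segment $J$ either predates the period or was pushed with weight $-1$. So there are $O(\Lambda)$ such cells. If segment $J$ is empty before infinitely many pushes, $(*)$ follows.

Otherwise segment $J-1$ is eventually complete, clean and unchanging. By check 4 and the Claim, the 1-blocks of segment $J$ then have bounded length. Each complete one contains a cell of weight $-1$. So segment $J$ also has $O(\Lambda)$ cells.

**Case 2: infinitely many periods are bad.** Let $z_j$ be the permanent length of segment $j$, with $z_0=0$. Let $y_J$ be the length of segment $J-1$ at the start of period $J$. By check 5, segment $J-2$ is then shorter than $y_J/2$, and $z_{J-3}\le y_J/4$. If period $J$ is not bad, we also have $z_{J-3}\le z_{J-2}/2$.

Fix a bad period $J$. Put $\zeta=\sum_{j\le J-3}z_j$, and let $\sigma$ be the sum of $y_{J'}$ over the bad periods $J'\le J$. Summing the bounds on $z_{J'-3}$ over $3\le J'\le J$ gives $\zeta\le\zeta/2+\sigma/4$. Hence $\zeta\le\sigma/2$.

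Consider the end of the first check in period $J$ that pops a cell of segment $J-2$. By then, each bad period $J'\le J$ has popped at least $y_{J'}$ cells. Therefore
$$h\le\zeta+y_J/2\le\sigma\le\Lambda .$$

**Case 3: there are infinitely many periods, and finitely many are bad.** Let $J^*$ be the last bad period. The permanent segments $j\ge J^*-1$ are clean. By check 4 and the Claim, they describe a correct execution of the program from some counter values. This execution includes step $J^*+1$, which is the last restart. If no period is bad, the whole execution is correct and has no restart.

By (b), there is a $v$ such that counter 1 is at most $v$ after infinitely many steps $j-1$. For these $j$, the 1-blocks of the permanent segment $j$ are shorter than $4N_{v+2}$. By check 5, the permanent lengths satisfy $z_j>2z_{j-1}$ for all large $j$. So when the permanent segment $j$ is completed, $h=O(z_j)=O(\Lambda)$.

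This proves $(*)$, and with it the correctness of the reduction. All weights lie in $[-11,11]$. Replacing each move by 11 moves with weights in $\{-1,0,1\}$ and the same total divides every mean payoff by 11. This gives row 3, and row 4 follows by duality. Theorem 3 is proved. ∎

**Corollary 11.** There is a pushdown game with $\underline v(G)=0$ in which Max cannot force $\underline{\mathrm{MP}}\ge0$. Thus optimal strategies need not exist, even with infinite memory.

*Proof.* By Proposition 4, the games with $\underline v(G)\ge0$ form a $\Pi^0_3$ set. It contains the set of games in which Max can force $\underline{\mathrm{MP}}\ge0$, which is not arithmetical by Theorem 3. So the inclusion is strict, and any game in the difference has value exactly 0. ∎
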